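\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\gr}{\textsc{Grundy Coloring}\xspace}
\newcommand{\mcc}{\textsc{$k$-Multicolored Clique}\xspace}
\newcommand{\zs}{\textsc{Zero Sum}\xspace}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Grundy Coloring, Total FPT-Inapproximability, Half-Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Grundy number $\Gamma(G)$ is the number of colors that first-fit uses on the worst ordering of the vertices of $G$. Aboulker, Bonnet, Kim and Sikora proved that deciding whether $\Gamma(G)\ge q$ is W[1]-hard parameterized by $q$. We show that the hardness survives an essentially maximal gap. For every $\eps>0$, it is W[1]-hard parameterized by $q$ to distinguish $n$-vertex bipartite graphs with $\Gamma(G)\le q$ from those with $\Gamma(G)\ge n^{1-\eps}$. Hence, unless $\mathrm{FPT}=\mathrm{W[1]}$, the Grundy number has no FPT approximation of any nontrivial ratio.

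Our reduction builds a cyclic network of half-graphs, which many colors can cross together only by verifying a polynomial identity. Large half-graphs are necessary: we prove that \gr is fixed-parameter tractable on graphs excluding an induced half-graph $H_{t,t}$. This answers a question of the same authors.
\end{abstract}

\section{Introduction}

The \emph{first-fit} heuristic scans the vertices of a graph $G$ in some order and gives each of them the least positive integer that is absent from its neighborhood. The maximum, over all orders, of the number of colors used is the \emph{Grundy number} $\Gamma(G)$~\cite{CS}. The problem \gr asks, given $G$ and an integer $q$, whether $\Gamma(G)\ge q$.

A positive answer is always witnessed by at most $2^{q-1}$ vertices, so the problem can be solved in time $f(q)n^{2^{q-1}}$ on $n$-vertex graphs~\cite{Zaker}. Algorithms running in FPT time, that is $f(q)n^{O(1)}$, are known for chordal graphs, claw-free graphs and graphs excluding a minor~\cite{BFKS}. For general graphs, Aboulker, Bonnet, Kim and Sikora~\cite{ABKS} proved that \gr is W[1]-complete. They also excluded time $f(q)n^{o(2^{q-\log q})}$ under the Exponential Time Hypothesis (ETH). Later, Agrawal et al.~\cite{ALPSV} gave an FPT algorithm for graphs with no $K_{t,t}$ subgraph, and Belmonte et al.~\cite{BKLMO} showed that the problem is W[1]-hard for treewidth but FPT for pathwidth. Recent preprints refute the ETH~\cite{OpenAI,Anthropic,Gaspers}. The only hypothesis that we use is $\mathrm{FPT}\ne\mathrm{W[1]}$.

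The hardness of~\cite{ABKS} concerns the exact value. The graphs built there have Grundy number between $q-6$ and $q$ whatever the answer to the source instance. For polynomial-time approximation, Kortsarz~\cite{Kortsarz} ruled out some constant ratio unless $\mathrm{NP}\subseteq\mathrm{RP}$. To our knowledge, not even a $1.01$-approximation in FPT time had been excluded.

\medskip
\noindent\textbf{Our contribution: no FPT approximation at all.}
For every $\eps>0$, we prove that it is W[1]-hard, parameterized by $q$, to distinguish between
\[
\Gamma(G)\le q\qquad\text{and}\qquad \Gamma(G)\ge n^{1-\eps},
\]
even if $G$ is bipartite (Theorem~\ref{thm:main}). The first bound depends on the parameter only, and the exponent in the second is best possible since $\Gamma(G)\le n$. So even when some ordering makes first-fit use $n^{1-\eps}$ colors, one cannot find in time $f(q)n^{O(1)}$ an ordering on which it uses more than $q$, unless $\mathrm{FPT}=\mathrm{W[1]}$. In particular, for no computable function $g$ can $\Gamma(G)\le q$ be told from $\Gamma(G)\ge g(q)$ in FPT time. This is known as \emph{total FPT-inapproximability}. The standard example of it under $\mathrm{FPT}\ne\mathrm{W[1]}$ is \textsc{Dominating Set}~\cite{KLM}.

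The proof is self-contained. We take two facts from~\cite{ABKS}: half-graphs can compare choices made within a color class, and long paths of half-graphs have large Grundy number. The second fact is an obstacle there, and here it produces the large value. We start from a form of \textsc{Vector Sum}~\cite{ALW}, as do the gap reductions for \textsc{Clique} of Lin~\cite{Lin} and of Karthik and Khot~\cite{KK}. We test it by Reed--Solomon fingerprinting, in the spirit of the use of codes in~\cite{KLM}.

\medskip
\noindent\textbf{Our contribution: half-graphs are the only source of hardness.}
It is left open in~\cite{ABKS} whether \gr is FPT on graphs excluding the half-graph $H_{t,t}$. We show that it is, for the parameter $q+t$, even when $H_{t,t}$ is only forbidden as an induced subgraph (Theorem~\ref{thm:fpt}). As $H_{2t,2t}$ contains $K_{t,t}$, this extends the algorithm of Agrawal et al.~\cite{ALPSV}. Like them, we compute representative families along a binomial tree. We bound these families by the semi-ladder argument of Fabia\'nski et al.~\cite{FPST}. Dreier, M\"ahlmann and Siebertz~\cite{DMS} have a related result for \textsc{Independent Set} when both half-graphs and anti-matchings are excluded.

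\medskip
\noindent\textbf{Limits and further questions.}
Our reduction turns a clique size $k$ into $q=k^{O(1/\eps)}$. An $f(q)n^{q^{o(1)}}$-time algorithm for the gap problem would therefore solve \textsc{Clique} in time $f'(k)n^{k^{o(1)}}$. For the exact problem, the reduction of~\cite{ABKS} has a logarithmic parameter, and we do not recover that feature. We leave open whether the gap problem requires an exponent that is exponential in $q$, or can be solved in time $f(q)n^{q^{O(1)}}$.

\medskip
\noindent\textbf{Organization of the rest of the paper.}
Section~\ref{sec:prelim} contains the definitions and our source problem. Section~\ref{sec:barriers} explains what makes a gap difficult to obtain, and Section~\ref{sec:hard} proves the hardness result. The algorithm is in Section~\ref{sec:fpt}.

\section{Preliminaries}\label{sec:prelim}

We write $[i,j]$ for $\{i,\dots,j\}$ and $[i]$ for $[1,i]$. For a prime $p$, we identify $\Fp$ with $[0,p-1]$. We use two standard facts on sequences of distinct numbers. A sequence of more than $(t-1)^2$ terms has a monotone subsequence of length $t$~\cite{ES}. A sequence with no decreasing subsequence of length three is the union of two increasing subsequences.

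\subsection{Half-graphs}

The \emph{half-graph} $H_{t,t}$ is the bipartite graph with sides $\{a_1,\dots,a_t\}$ and $\{b_1,\dots,b_t\}$ in which $a_ib_j$ is an edge exactly when $i<j$. Replacing this condition by $i\ne j$ gives the \emph{anti-matching} of height $t$. A graph is \emph{$H_{t,t}$-free} if it has no induced copy of $H_{t,t}$.

\subsection{Grundy coloring}

A \emph{Grundy coloring} is a proper coloring by positive integers in which every vertex of color $\gamma$ has a neighbor of each color smaller than $\gamma$. These are exactly the colorings that first-fit can output. A Grundy coloring of an induced subgraph of $G$ extends to $G$ by running first-fit on the remaining vertices. Hence $\Gamma(G)\ge q$ if and only if some induced subgraph has a Grundy coloring that uses color $q$.

\subsection{A convenient W[1]-hard problem}

In \mcc, we are given a graph $F$ whose vertices are partitioned into non-empty sets $U_1,\dots,U_k$, and we ask for a clique meeting every $U_a$. This problem is W[1]-hard~\cite{Book}, and we assume $k\ge2$. We pass through \textsc{Vector Sum}, with vectors written as polynomials.

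\medskip
\noindent\fbox{\begin{minipage}{0.96\textwidth}
\zs\hfill\textbf{Parameter:} $m$\\
\textbf{Input:} A prime $p$, and sets $X_1,\dots,X_m\subseteq\Fp[T]$ of polynomials of degree less than $m$.\\
\textbf{Question:} Are there $x_1\in X_1,\dots,x_m\in X_m$ with $x_1+\dots+x_m=0$?
\end{minipage}}
\medskip

The next lemma is the usual reduction (compare~\cite{ALW,Lin}).

\begin{lemma}\label{lem:source}
Given an $N$-vertex instance of \mcc and a prime $p\ge N^2$, one can build in polynomial time an equivalent instance of \zs over $\Fp$ with $m=k^2\le p$ and $|X_i|\le p$ for all $i$.
\end{lemma}
\begin{proof}
Name the vertices by distinct elements of $\Fp$. Give distinct exponents $\kappa(a,b)\in[0,m-1]$ to the ordered pairs of distinct $a,b\in[k]$. For each $a\in[k]$ create the set
\[
\Big\{\,u\textstyle\sum_{b\ne a}T^{\kappa(a,b)} : u\in U_a\Big\},
\]
and for each $a<b$ create the set
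\[
\big\{-uT^{\kappa(a,b)}-vT^{\kappa(b,a)} : u\in U_a,\ v\in U_b,\ uv\in E(F)\big\}.
\]
Add copies of $\{0\}$ until there are $m$ sets. Choosing one polynomial per set amounts to choosing a vertex of each $U_a$ and an edge between each pair $U_a,U_b$. The coefficient of $T^{\kappa(a,b)}$ in the sum vanishes exactly when the edge chosen between $U_a$ and $U_b$ contains the vertex chosen in $U_a$.
\end{proof}

\section{Barriers to a Gap for \gr}\label{sec:barriers}

This section is informal. If we keep any set of color classes of a Grundy coloring and renumber them, we get a Grundy coloring again. So if negative instances are to have Grundy number at most $q$, then \emph{any} $q+1$ color classes in a positive instance must certify that it is positive. We cannot store the solution in one class, as~\cite{ABKS} does. Nor can we share out the constraints among the colors, since the colors in charge of one constraint could be dropped.

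Instead, every color tests the whole identity $\sum_i x_i=0$, but at a single point $j\in\Fp$. Any $m$ distinct points then prove the identity. A test only has to remember $j$ and a partial sum, so it is a path in a digraph of polynomial size. We replace the arcs of that digraph by half-graphs and close it into a cycle. A large set of colors must then travel around the cycle, and it gets stuck when a test fails.

Two difficulties remain. First, all the tests must use the same $x_1,\dots,x_m$. We enforce this with additional edges, which could themselves supply colors. We avoid that by making these edges blind to the position of a vertex in its half-graphs. Second, one point per color would make the graph too large for a bound of $n^{1-\eps}$. We therefore use $p^D$ colors, for a constant $D$, and let their $D$ digits in base $p$ serve in turn as evaluation points.

\section{Overcoming the Barriers: A Cyclic Network of Half-Graphs}\label{sec:hard}

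\begin{theorem}\label{thm:main}
Fix $\eps\in(0,1/2]$. There is a polynomial-time algorithm that maps an instance of \mcc to an integer $q=k^{O(1/\eps)}$ and an $n$-vertex bipartite graph $G$, with $q<n^{1-\eps}$, such that:
\begin{itemize}
\item if the instance is positive, then $\Gamma(G)\ge n^{1-\eps}$;
\item if the instance is negative, then $\Gamma(G)\le q$.
\end{itemize}
In particular, distinguishing these two cases is W[1]-hard parameterized by $q$.
\end{theorem}

Until Section~\ref{sec:end}, we fix an integer $D\ge1$ and an instance $(X_1,\dots,X_m)$ of \zs over $\Fp$ with $m\ge2$. We also fix a total order $\prec$ on each $X_i$.

\subsection{Construction}

\paragraph{States.}
We first define a digraph, whose vertices we call \emph{states}. A \emph{track} $e$ from $u$ to $u'$ is a directed path
\[
u\to e^1\to e^2\to e^3\to e^4\to u'
\]
with four new \emph{inner} states. A \emph{round} has an \emph{entry hub}, an \emph{exit hub}, and a \emph{junction} $z(i,j,s)$ for all $i\in[0,m]$ and $j,s\in\Fp$. For every $j\in\Fp$, it has the following tracks:
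\begin{itemize}
\item an \emph{entry track} from the entry hub to $z(0,j,0)$;
\item for all $i\in[m]$, $s\in\Fp$ and $x\in X_i$, a track with \emph{label} $(i,x)$ from $z(i-1,j,s)$ to $z(i,j,s+x(j))$;
\item an \emph{exit track} from $z(m,j,0)$ to the exit hub.
\end{itemize}
These tracks and the junctions $z(\cdot,j,\cdot)$ form \emph{branch} $j$ of the round. A directed path that crosses branch $j$ from hub to hub uses labels $(1,x_1),\dots,(m,x_m)$ with $\sum_i x_i(j)=0$.

If $e$ and $f$ are tracks of the same round, in any branches, with labels $(i,x)$ and $(i,y)$ such that $x\prec y$, we declare that the states $e^2$ and $f^3$ are \emph{in conflict}. There are no other conflicts.

We arrange $2D$ rounds in a cycle, identifying the exit hub of each with the entry hub of the next. Along the cycle, the rounds receive the \emph{positions} $1,2,\dots,D,D,\dots,2,1$.

\paragraph{The graph.}
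Let $L=p^D$. A \emph{level} is an integer of $[0,L-1]$, written with $D$ digits in base $p$, the first digit being the most significant. The graph $\widehat G$ has a vertex $(u,\ell)$ for every state $u$ and level $\ell$. We say that this vertex lies \emph{in} $u$. There are two kinds of edges:
\begin{itemize}
\item a \emph{level edge} joins $(u,\ell)$ and $(v,\ell')$ whenever $u\to v$ and $\ell>\ell'$;
\item a \emph{conflict edge} joins $(u,\ell)$ and $(v,\ell')$ whenever $u$ and $v$ are in conflict.
\end{itemize}
We obtain $G$ from $\widehat G$ by deleting some vertices. For each round, of position $d$ say, and each $j\in\Fp$, let $e$ be the entry track of branch $j$. We delete every $(e^1,\ell)$ such that the $d$-th digit of $\ell$ is not $j$.

The states fall into $10D(m+2)$ cyclically ordered layers, since crossing a round takes $m+2$ tracks of five arcs each. Arcs and conflicts only join consecutive layers. The number of layers is even, so $G$ is bipartite.

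\subsection{A solution to \zs implies $\Gamma(G)\ge L$}

\begin{lemma}\label{lem:yes}
If the instance has a solution, then $\Gamma(G)\ge L$.
\end{lemma}
\begin{proof}
Let $x_1,\dots,x_m$ be a solution. Since $\sum_i x_i(j)=0$ for all $j$, every branch of every round is crossed by a hub-to-hub path with labels $(1,x_1),\dots,(m,x_m)$. Let $S$ be the set of all states on these paths. Give color $\ell+1$ to each vertex $(u,\ell)$ of $G$ with $u\in S$.

No two states of $S$ are in conflict, and level edges join distinct levels. So the coloring is proper. Let $(u,\ell)$ be a colored vertex and let $\ell'<\ell$. It suffices to find $v\in S$ with $u\to v$ and $(v,\ell')\in V(G)$. If $u$ is the entry hub of a round of position $d$, let $j$ be the $d$-th digit of $\ell'$, and take for $v$ the first inner state of the entry track of branch $j$. If $u$ is not a hub, take the next state on its path, from which no vertex was deleted. We thus have a Grundy coloring of an induced subgraph, and it uses all $L$ colors in any hub.
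\end{proof}

\subsection{Following a chain through the network}

For the converse, we only need one property of the deletions. Call an induced subgraph of $\widehat G$ \emph{admissible} if it satisfies the following.
\begin{quote}
$(\star)$ In a round of position $d$, each branch has an inner state, on its entry track or on its exit track, in which the levels of all vertices have the same $d$-th digit.
\end{quote}
The graph $G$ is admissible. Throughout this subsection we fix a Grundy coloring of an admissible graph.

A \emph{chain} in a state $u$ is a sequence of vertices $(u,\ell_1),\dots,(u,\ell_t)$ with strictly increasing colors. It is \emph{rising} if $\ell_1<\dots<\ell_t$ and \emph{falling} if $\ell_1>\dots>\ell_t$. We first show that rising chains are pushed along the arcs, and falling chains against them.

\begin{lemma}\label{lem:step}
Let $(u,\ell)$ and $(u,\ell^+)$ have colors $\gamma<\gamma^+$, and let $(v,\lambda)$ be a neighbor of $(u,\ell^+)$ of color $\gamma$.
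\begin{itemize}
\item[(i)] If $\ell<\ell^+$, then $u\to v$ and $\ell\le\lambda<\ell^+$.
\item[(ii)] If $\ell>\ell^+$, then $v\to u$ and $\ell^+<\lambda\le\ell$.
\end{itemize}
\end{lemma}
\begin{proof}
The vertices $(v,\lambda)$ and $(u,\ell)$ have the same color, so they are not adjacent. In particular $u$ and $v$ are not in conflict. Hence either $u\to v$ and $\lambda<\ell^+$, or $v\to u$ and $\lambda>\ell^+$. The non-adjacency gives $\ell\le\lambda$ in the first case and $\lambda\le\ell$ in the second. So the first case implies $\ell<\ell^+$ and the second implies $\ell>\ell^+$.
\end{proof}

Let $R$ be a rising chain $(u,\ell_1),\dots,(u,\ell_t)$ with colors $c_1<\dots<c_t$. For each $a\in[t-1]$, choose a neighbor $y_a$ of $(u,\ell_{a+1})$ of color $c_a$. We call $y_1,\dots,y_{t-1}$ the \emph{successors} of $R$. By Lemma~\ref{lem:step}(i), $y_a$ lies in an out-neighbor of $u$, at a level in $[\ell_a,\ell_{a+1}-1]$.

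We say that a chain \emph{follows} $R$ if its colors are among those of $R$ and its levels are in $[\ell_1,\ell_t]$. This relation is transitive on rising chains, and the bounds on the levels of the successors give the following.

\begin{observation}\label{obs:move}
Successors of $R$ that lie in a common state form a rising chain that follows $R$. If $u$ has a single out-neighbor, we get there a rising chain with all the colors of $R$ but the largest. If $u$ has no out-neighbor, then $R$ has length one.
\end{observation}

At a hub or a junction, the successors may spread over many tracks. The next lemma says that even a single successor brings all the smaller colors of $R$ into its track.

\begin{lemma}\label{lem:enter}
Let $R$ be as above, with $u$ a hub or a junction, and suppose that $y_a$ lies in the state $e^1$ of a track $e$. Then $\{c_1,\dots,c_{a-1}\}$ is the union of the color sets of at most two rising chains in $e^2$.
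\end{lemma}
\begin{proof}
We claim that for $b'<b\le t$, no vertex of color $c_b$ in $e^1$ has a neighbor of color $c_{b'}$ in $u$. Let $(e^1,\lambda)$ have color $c_b$. It is not adjacent to $(u,\ell_b)$, so $\lambda\ge\ell_b$. Any neighbor $(u,\lambda')$ thus has $\lambda'>\lambda\ge\ell_b\ge\ell_{b'+1}$. Such a vertex is adjacent to $y_{b'}$, so its color is not $c_{b'}$. This proves the claim.

The state $e^1$ has no conflict, so all the neighbors of $y_a$ lie in $u$ or in $e^2$. By the claim, $y_a$ has neighbors $w_1,\dots,w_{a-1}$ in $e^2$ with colors $c_1,\dots,c_{a-1}$.

Suppose that three of them form a falling chain. The only in-neighbor of $e^2$ is $e^1$. Applying Lemma~\ref{lem:step}(ii) to the two consecutive pairs of this chain yields a falling chain of length two in $e^1$, with colors $c_{b'}<c_b$ for some $b'<b<a$. The only in-neighbor of $e^1$ is $u$. By Lemma~\ref{lem:step}(ii) again, the vertex of color $c_b$ of this new chain has a neighbor of color $c_{b'}$ in $u$. This contradicts the claim.

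So the levels of $w_1,\dots,w_{a-1}$ have no decreasing subsequence of length three, and they split into two increasing subsequences.
\end{proof}

A color \emph{marks} a track $e$ if it appears both in $e^2$ and in $e^3$. The conflict edges serve only for the following observation.

\begin{observation}\label{obs:mark}
If one color marks two tracks of the same round with labels $(i,x)$ and $(i,y)$, then $x=y$.
\end{observation}

Indeed, if the tracks are $e$ and $f$ and $x\prec y$, then every vertex in $e^2$ is adjacent to every vertex in $f^3$. The case $y\prec x$ is symmetric.

We set $\beta=10m+9$. A chain goes through a branch at the cost of at most $\beta$ colors.

\begin{lemma}\label{lem:branch}
Let $R$ be a rising chain of length $t>\beta$ in a state $u$ that is not a hub. Then there is a directed path from $u$ to the exit hub of its round, with a rising chain in each of its states, such that the first chain is $R$, each chain follows the previous one, and the last chain has length at least $t-\beta$.
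\end{lemma}
\begin{proof}
We build the path one arc at a time. From a state with a single out-neighbor, Observation~\ref{obs:move} lets us advance by losing one color.

Consider now a rising chain with colors $c_1<\dots<c_r$, where $r\ge7$, in a junction $z(i-1,j,s)$ with $i\in[m]$. Let $a\in[6,r-1]$, and let $e$ be the track that contains the successor $y_a$. By Lemma~\ref{lem:enter}, the colors $c_1,\dots,c_5$ are covered by at most two rising chains in $e^2$. Each of these moves to $e^3$ and loses one color. So at least three of $c_1,\dots,c_5$ mark $e$.

Two $3$-subsets of a $5$-set intersect. By Observation~\ref{obs:mark}, the tracks containing $y_6,\dots,y_{r-1}$ therefore all have the same label. Tracks leaving the same junction have distinct labels, so these successors lie in one state. They form a rising chain of length $r-6$ that follows the given one.

We thus lose at most $4$ colors to finish the entry track, at most $6+4$ on each of the $m$ labeled tracks, and $5$ on the exit track. The total is at most $\beta$. Since $t>\beta$, the current chain is always longer than the loss still to come. So it has length more than $7$ at the junctions considered above, and length at least $2$ before the exit hub. By Observation~\ref{obs:move}, it never reaches a state without out-neighbor.
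\end{proof}

A chain is \emph{$d$-narrow} if its levels agree on their first $d$ digits. Every chain is $0$-narrow, and a $D$-narrow chain has length one. The levels with a given prefix form an interval. Hence a chain that follows a $d$-narrow rising chain is $d$-narrow too.

\begin{lemma}\label{lem:round}
Assume that the instance has no solution. Let $R$ be a rising chain of length $t\ge200m^2$ in the entry hub of a round of position $d$. Then the exit hub contains a rising chain $R'$ of length at least $t/(8m)$ that follows $R$. Moreover, if $R$ is $(d-1)$-narrow, then $R'$ is $d$-narrow.
\end{lemma}
\begin{proof}
Let $c_1<\dots<c_t$ be the colors of $R$, and let $C=\{c_1,\dots,c_{4\beta}\}$. We first show that the successors $y_a$ with $a>4\beta$ lie in fewer than $4m$ branches.

Suppose that they meet $4m$ branches, and let $j$ be one of these. By Lemma~\ref{lem:enter}, the second inner state of the entry track of branch $j$ contains a rising chain of length at least $2\beta$ with colors in $C$. Apply Lemma~\ref{lem:branch} to it. The resulting path has labels $(1,x^j_1),\dots,(m,x^j_m)$ with
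\[
x^j_1(j)+\dots+x^j_m(j)=0.
\]
Let $C_j\subseteq C$ be the color set of the last chain on that path. Then $|C_j|\ge\beta$. Each color of $C_j$ appears in every state of the path, so it marks all its labeled tracks.

We have $4m$ subsets $C_j$ of $C$, each of size at least $|C|/4$. Some color therefore belongs to $m$ of them. By Observation~\ref{obs:mark}, the corresponding $m$ paths have the same labels $(1,x_1),\dots,(m,x_m)$. The polynomial $\sum_i x_i$ has degree less than $m$ and has $m$ distinct roots. It is thus zero, which contradicts our assumption.

It follows that one entry track contains at least $(t-1-4\beta)/(4m)$ successors. They form a rising chain that follows $R$, in the first inner state of that track. Since $t\ge200m^2\ge8\beta(m+1)+2$, we have
\[
\frac{t-1-4\beta}{4m}\ \ge\ \beta+\frac{t}{8m}.
\]
Lemma~\ref{lem:branch} carries this chain to a rising chain $R'$ of length at least $t/(8m)$ in the exit hub.

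The path used contains all the inner states of the entry track and of the exit track of its branch. So it contains the state given by $(\star)$. If $R$ is $(d-1)$-narrow, the chain in that state is $(d-1)$-narrow and its levels share their $d$-th digit. That chain is then $d$-narrow, and so is $R'$.
\end{proof}

\subsection{No solution to \zs implies $\Gamma(G)\le q$}

We set
\begin{equation}\label{eq:q}
t^*=\beta+200m^2(8m)^{3D},\qquad B=(t^*)^2,\qquad q=10B+3.
\end{equation}

\begin{lemma}\label{lem:fewcolors}
Assume that the instance has no solution. In every Grundy coloring of $G$, at most $B$ colors appear in each state.
\end{lemma}
\begin{proof}
We first show that no Grundy coloring of an admissible graph has a rising chain of length $t^*$. From such a chain, Lemma~\ref{lem:branch} gives a rising chain of length at least $200m^2(8m)^{3D}$ in a hub (there is nothing to do if we start in a hub). Apply Lemma~\ref{lem:round} to the next $3D$ rounds. The final chain has length at least $200m^2$. But among $3D$ consecutive rounds, some $D$ consecutive ones have positions $1,2,\dots,D$ in this order. The final chain is therefore $D$-narrow and has length one, a contradiction.

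Falling chains are handled by symmetry. Reverse all the arcs and replace each level $\ell$ by $L-1-\ell$. This keeps the same edges and turns falling chains into rising ones. Rename $z(i,j,s)$ as $z(m-i,j,s)$, and rename $e^a$ as $e^{5-a}$. Entry and exit tracks are exchanged, and a track with label $(i,x)$ becomes a track with label $(m+1-i,-x)$. The cyclic sequence of positions is unchanged. What we get is exactly the graph $\widehat G$ built from the instance $(-X_m,\dots,-X_1)$, where $-y$ precedes $-x$ whenever $x\prec y$. That instance has no solution either. Each digit $\delta$ has become $p-1-\delta$, so the image of $G$ satisfies $(\star)$. By the first paragraph, a Grundy coloring of $G$ has no falling chain of length $t^*$.

Finally, in a given state, pick one vertex of each color present and list their levels by increasing color. This sequence of distinct numbers has no monotone subsequence of length $t^*$. So it has at most $(t^*-1)^2\le B$ terms.
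\end{proof}

\begin{proposition}\label{prop:no}
If the instance has no solution, then $\Gamma(G)\le q$.
\end{proposition}
\begin{proof}
Fix a Grundy coloring of $G$. An inner state has one in-neighbor and one out-neighbor. By Lemma~\ref{lem:fewcolors}, a vertex in an inner state thus sees at most $2B$ colors through level edges. If it has no conflict edge, its color is at most $2B+1$. All the neighbors of a vertex in a hub or a junction are of this kind, so such a vertex has color at most $2B+2$.

It remains to treat the endpoints of conflict edges. Fix a round and $i\in[m]$, and let $e$ range over the tracks of this round with a label of the form $(i,\cdot)$. Let $A$ be the set of vertices in the states $e^2$, and $A'$ the set of vertices in the states $e^3$. For $w\in A\cup A'$, let $x_w$ be the polynomial in the label of its track. The conflict edges incident to $A\cup A'$ are the pairs $ww'$ with $w\in A$, $w'\in A'$ and $x_w\prec x_{w'}$.

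We claim that no color $\gamma\ge4B+2$ appears in both $A$ and $A'$. Suppose that $a\in A$ and $a'\in A'$ have color $\gamma$. Together they see at most $4B$ colors through level edges. So both see some color $\gamma'<\gamma$ through conflict edges, say $ab'$ and $a'b$ with $b'\in A'$ and $b\in A$. Neither $aa'$ nor $bb'$ is an edge, as the coloring is proper. We get the contradiction
\[
x_a\prec x_{b'}\preceq x_b\prec x_{a'}\preceq x_a.
\]

Now suppose that $w\in A\cup A'$ has color at least $10B+4$. It sees one of the $2B+1$ colors of $[8B+3,10B+3]$ through a conflict edge $ww'$. Then $w$ and $w'$ both see all the $4B+1$ colors of $[4B+2,8B+2]$, and at least one of these is seen by both through conflict edges. As $w$ and $w'$ are on opposite sides, this color appears in both $A$ and $A'$. This contradicts the claim.
\end{proof}

\subsection{Choice of the parameters}\label{sec:end}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
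Consider an instance of \mcc on $N\ge k$ vertices. Let $D=\lceil5/\eps\rceil$ and $m=k^2$, and define $q$ by~\eqref{eq:q}. Then $q=k^{O(1/\eps)}$, and $q$ depends only on $k$ and $\eps$. Let $P=\max\{N^2,10D,q+1\}$, and find a prime $p\in[P,2P]$ by trial division. Apply Lemma~\ref{lem:source} and build $G$.

Since $m\le p$ and $|X_i|\le p$, each round contributes at most
\[
1+(m+1)p^2+4(2p+mp^3)\le5p^4
\]
states. So there are at most $10Dp^4\le p^5$ states, and $p^D\le n\le p^{D+5}$. For fixed $\eps$, the whole construction takes time polynomial in $N$. We also have $n^{1-\eps}\ge p^{D/2}>q$.

If the instance is positive, Lemma~\ref{lem:yes} gives $\Gamma(G)\ge p^D\ge n^{D/(D+5)}\ge n^{1-\eps}$. If it is negative, Proposition~\ref{prop:no} gives $\Gamma(G)\le q$.
\end{proof}

\begin{corollary}
Let $f$ and $g$ be computable functions and let $\eps\in(0,1]$. Unless $\mathrm{FPT}=\mathrm{W[1]}$, no algorithm running in time $f(q)n^{O(1)}$ on bipartite graphs answers ``no'' whenever $\Gamma(G)\le q$ and ``yes'' whenever $\Gamma(G)\ge g(q)\,n^{1-\eps}$.
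\end{corollary}
\begin{proof}
Apply Theorem~\ref{thm:main} with $\eps/2$. If $g(q)\le n^{\eps/2}$, the supposed algorithm decides the \mcc instance. Otherwise $n$ is bounded by a computable function of $k$, and we compute $\Gamma(G)$ by brute force.
\end{proof}

Taking $\eps=1$ gives total FPT-inapproximability.

\section{\gr on $H_{t,t}$-free graphs}\label{sec:fpt}

Let $G$ be $H_{t,t}$-free and let $q,t\ge1$. We begin by running first-fit in an arbitrary order. If it uses $q$ colors, then $\Gamma(G)\ge q$. So we assume in this section that $G$ is $q$-colorable.

\subsection{Small representative families}

Following~\cite{FPST}, a \emph{semi-ladder} of length $\rho$ consists of vertices $a_1,\dots,a_\rho$ and $b_1,\dots,b_\rho$ such that $a_ib_j\in E(G)$ for all $i<j$, and $a_ib_i\notin E(G)$ for all $i$. We allow $a_i=b_i$.

\begin{lemma}\label{lem:ladder}
If $G$ has a semi-ladder of length $\rho=q^22^{q+t}$, then $\Gamma(G)\ge q$.
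\end{lemma}
\begin{proof}
The definition forces the $a_i$ to be pairwise distinct, and likewise the $b_i$. Fix a proper $q$-coloring of $G$. Keep $2^{q+t}$ indices for which all the $a_i$ have one color and all the $b_i$ have one color. These two colors differ, so the kept $a_i$ and the kept $b_i$ form two disjoint independent sets.

Apply Ramsey's theorem to the pairs $i<j$ of kept indices, according to whether $a_jb_i$ is an edge. We find an induced $H_{t,t}$ or an induced anti-matching of height $q$. The former is excluded. In the latter, giving color $r$ to both vertices with the $r$-th index is a Grundy coloring with $q$ colors.
\end{proof}

A \emph{colored set} is a subset of $V(G)\times[q]$. Two colored sets $X$ and $Y$ \emph{clash} if there are $(u,\gamma)\in X$ and $(v,\gamma)\in Y$ with $uv\in E(G)$. Otherwise they are \emph{compatible}. Let $\cF$ be a family of colored sets. A subfamily $\cF'$ is \emph{$b$-representative} for $\cF$ if every colored set of size at most $b$ that is compatible with some member of $\cF$ is compatible with some member of $\cF'$.

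Let $\mu=2^q$. Let $\sigma=\sigma(q,t)$ be a computable Ramsey bound such that every coloring of the pairs of $[\sigma]$ with $q\mu^2$ colors has a monochromatic set of size $\rho+2$.

\begin{lemma}\label{lem:rep}
Given $b\le\mu$ and a family $\cF$ of colored sets of size at most $\mu$, one can either certify that $\Gamma(G)\ge q$ or find a $b$-representative subfamily of size less than $\sigma$. This takes time $f(q,t)\,(n+|\cF|)^{O(1)}$ for a computable function $f$.
\end{lemma}
\begin{proof}
Start from $\cF'=\emptyset$ and scan $\cF$. Add the current set $X$ to $\cF'$ if some colored set $Y$ of size at most $b$ is compatible with $X$ and clashes with every current member of $\cF'$. Stop if $|\cF'|$ reaches $\sigma$.

To perform this test, let $W$ be the set of at most $\mu\sigma$ vertices that occur in $X$ or in a member of $\cF'$. An element $(v,\gamma)$ of $Y$ only matters through its type $(N(v)\cap W,\gamma)$. We keep one element of each of the at most $q2^{\mu\sigma}$ types, and try all sets of at most $b$ of them.

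If the scan ends with $|\cF'|<\sigma$, then $\cF'$ is $b$-representative by construction. Otherwise we have added sets $X_1,\dots,X_\sigma$ because of sets $Y_1,\dots,Y_\sigma$. Here $X_i$ is compatible with $Y_i$, and $X_i$ clashes with $Y_j$ for $i<j$. Number the elements of each set. To each pair $i<j$, assign a triple $(\alpha,\alpha',\gamma)$ such that the $\alpha$-th element of $X_i$ and the $\alpha'$-th element of $Y_j$ both have color $\gamma$ and their vertices are adjacent.

Take $\rho+2$ indices whose pairs all have the same triple, and discard the first and the last. For each remaining index $i$, the $\alpha$-th element of $X_i$ is some $(a_i,\gamma)$ and the $\alpha'$-th element of $Y_i$ is some $(b_i,\gamma)$. Compatibility gives $a_ib_i\notin E(G)$, while $a_ib_j\in E(G)$ for $i<j$. By Lemma~\ref{lem:ladder}, $\Gamma(G)\ge q$.
\end{proof}

\subsection{FPT algorithm}

\begin{theorem}\label{thm:fpt}
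There is a computable function $h$ and an algorithm that, given $q$, $t$ and an $n$-vertex $H_{t,t}$-free graph $G$, decides whether $\Gamma(G)\ge q$ in time $h(q,t)\,n^{O(1)}$.
\end{theorem}
\begin{proof}
For $v\in V(G)$, let $\cF(v,0)=\{\emptyset\}$. For $r\in[q-1]$, let $\cF(v,r)$ consist of the sets
\begin{equation}\label{eq:rec}
X\cup X'\cup\{(u,r)\}
\end{equation}
where $u\in N(v)$, and $X\in\cF(v,r-1)$ and $X'\in\cF(u,r-1)$ are compatible.

We claim that $\Gamma(G)\ge q$ if and only if some $\cF(v,q-1)$ is non-empty. By induction on $r$, each $Z\in\cF(v,r)$ has size less than $2^r$, uses only colors of $[r]$, and is compatible with itself. Moreover, $Z$ gives every color of $[r]$ to some neighbor of $v$, and for each $(w,\gamma)\in Z$ it gives every color smaller than $\gamma$ to some neighbor of $w$.

Let $Z\in\cF(v,q-1)$. In $Z\cup\{(v,q)\}$, no vertex has two colors $\gamma'<\gamma$, since it would then share color $\gamma'$ with a neighbor. So this set is a Grundy coloring of an induced subgraph, and $\Gamma(G)\ge q$. Conversely, let $c$ be a Grundy coloring of $G$. If $c(v)>r$, then $\cF(v,r)$ has a member contained in $\{(w,c(w)):w\in V(G)\}$. This follows by induction, taking for $u$ a neighbor of $v$ of color $r$. The claim is proved.

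For $r=0,\dots,q-1$ and all $v$, we compute a $(\mu-2^r)$-representative subfamily $\cF'(v,r)$ of $\cF(v,r)$ of size less than $\sigma$. We set $\cF'(v,0)=\{\emptyset\}$. For $r\ge1$, let $\mathcal C$ be the family of the sets~\eqref{eq:rec} with $X\in\cF'(v,r-1)$ and $X'\in\cF'(u,r-1)$. It has at most $n\sigma^2$ members.

Let us check that $\mathcal C$ is $(\mu-2^r)$-representative for $\cF(v,r)$. Let $Y$ have size at most $\mu-2^r$ and be compatible with a member $X\cup X'\cup\{(u,r)\}$ of $\cF(v,r)$. The set $Y\cup X'$ has size at most $\mu-2^{r-1}$ and is compatible with $X$. So it is compatible with some $\widehat X\in\cF'(v,r-1)$. Likewise $Y\cup\widehat X$ is compatible with $X'$, hence with some $\widehat X'\in\cF'(u,r-1)$. Then $\widehat X\cup\widehat X'\cup\{(u,r)\}$ belongs to $\mathcal C$ and is compatible with $Y$.

We apply Lemma~\ref{lem:rep} to $\mathcal C$ with $b=\mu-2^r$. Either we learn that $\Gamma(G)\ge q$ and stop, or we obtain $\cF'(v,r)$. Taking $Y=\emptyset$ shows that $\cF'(v,q-1)$ is non-empty exactly when $\cF(v,q-1)$ is. We thus decide the instance with at most $qn$ calls to Lemma~\ref{lem:rep}.
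\end{proof}

\end{document}
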